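# Max-Weight Is Fresher Than It Looks

Claude

*Autonomous unpublished manuscript*

**Abstract.** You have one radio and $n$ sensors to keep track of. In each time slot you may call one sensor, and a call to sensor $i$ gets through with probability $p_i$. You want to minimize the long-run weighted average age of your readings, where sensor $i$ has weight $w_i$. This is the basic scheduling problem for the *Age of Information*.

A standard rule is Max-Weight, which calls the sensor whose age, multiplied by $\sqrt{w_ip_i}$, is largest. It is nearly optimal in simulations. Yet its best known approximation ratio is $2$, the same as for a rule that calls sensors at random and never looks at the ages.

We prove that the factor $2$ is not tight. Max-Weight is a $1.73$-approximation for all weights and success probabilities. The ratio improves to $3/2$ on reliable channels, and to $3/2+o(1)$ on arbitrary channels when each sensor has a vanishing share of the radio. We also give instances, with suitable initial ages, on which the ratio tends to $\frac{e+1}{2(e-1)}>1.08$.

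## 1 Introduction

You have been put in charge of a harbour. The buoys in the bay measure waves and currents, and a screen in your office shows the last reading received from each of them. Unfortunately, you own a single radio, some buoys matter more than others, and the distant ones often fail to hear you. Which buoy should you call next?

This is the problem of minimizing the weighted *Age of Information (AoI)* over unreliable channels [7]. There are $n$ clients. Client $i$ has a weight $w_i>0$, a success probability $p_i\in(0,1]$, and an integer age $A_i(t)\ge1$ in slot $t$. The initial ages $A_i(1)$ are arbitrary. In each slot a *policy*, which knows the past and may be randomized, calls at most one client. A call to $i$ succeeds with probability $p_i$, independently of the past, and in that case $A_i(t+1)=1$. Every age that is not reset increases by one. The cost of a policy is

$$
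J=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\sum_{i=1}^n w_i\,\mathbb E[A_i(t)],
$$

and $\mathrm{OPT}$ is the infimum of $J$ over all policies. We call $h_i=\sqrt{w_i/p_i}$ the *share* of client $i$, and we scale the weights so that $\sum_i h_i=1$. We also write $\sigma=\sum_i w_i$ and $q_i=1-p_i$.

A factor of $2$ is easy to obtain. Calling client $i$ with probability $h_i$, independently in each slot, gives it average age $1/(p_ih_i)$ and has total cost $1$. On the other hand, Kadota et al. [7] show that $\mathrm{OPT}\ge(1+\sigma)/2$.

One would expect to do better by looking at the ages. The *Max-Weight* policy calls a client that maximizes $\sqrt{w_ip_i}\,A_i(t)$, with ties broken arbitrarily. A Lyapunov drift argument shows that it costs no more than the randomized policy, so it is a $2$-approximation [6]. In simulations it is close to optimal, and this contrast is pointed out in [13]. Later work still relies on the factor $2$ (see, e.g., [11]). To our knowledge, it has remained open whether Max-Weight achieves any constant below $2$, even when every $p_i$ equals $1$.

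**Our results.** We answer this question affirmatively. In Section 2 we prove the following bounds, for all initial ages and all tie-breaking rules:

- Max-Weight is a $1.73$-approximation on every instance. We know of no earlier constant below $2$ that holds for all weights and success probabilities for an index policy.
- Max-Weight is a $(3/2+54\sqrt\delta)$-approximation, where $\delta=\max_i q_ih_i$. Thus the ratio is at most $3/2$ whenever the channels are reliable. On arbitrary channels, the bound tends to $3/2$ as the largest share tends to zero.

In Section 3 we complement these bounds:

- There are reliable instances with vanishing shares on which, from suitable initial ages, the ratio of Max-Weight tends to $\frac{e+1}{2(e-1)}>1.08$.

We do not determine the exact worst-case ratio.

**Other related work.** The survey [14] covers the AoI literature, including the Whittle index policy, for which it reports a ratio of $8$. A Max-Weight rule whose index is quadratic in the age has ratio $4$ under general interference constraints [12]. Precomputed cyclic schedules are studied in [10].

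With reliable channels, the problem is closely related to periodic maintenance and data broadcast. A greedy rule for maintenance is proposed in [1]. Bar-Noy et al. [2] give a greedy $2$-approximation and a $9/8$-approximation based on the golden ratio, and data broadcast has an approximation scheme [8]. The last two results concern different algorithms and assume that every transmission succeeds.

On reliable channels, Max-Weight is also the rule Reduce-Max for Bamboo Garden Trimming [4]. There the objective is the largest value that $h_iA_i(t)$ ever reaches. Bilò et al. [3] bound this value by $9$, Kuszmaul [9] bounds it by $4$, and it can reach $2.076$ [5].

## 2 New bounds on the ratio of Max-Weight

This section proves the two upper bounds. We first express the cost of Max-Weight through one quantity, the *gap*, which measures how far the clients typically are from being called. The factor $2$ amounts to saying that the gap is nonnegative. We then bound the gap from below in two ways.

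### 2.1 Heights and time averages

Let $r_i=p_ih_i=\sqrt{w_ip_i}$ be the *rate* of client $i$, so that $w_i=h_ir_i$. We number the clients so that $r_1\ge\dots\ge r_n$. The *height* of client $i$ is $x_i(t)=r_iA_i(t)$, and we put $y(t)=\max_i x_i(t)$. Let $I_i(t)$ indicate that $i$ is called in slot $t$. Max-Weight always calls a client of height $y(t)$.

We also use the interpolated heights

$$
\tilde x_i(t)=x_i(t)-\theta r_i,
$$

where $\theta$ is uniform on $[0,1]$ and independent of everything else. Note that $0\le\tilde x_i\le x_i\le y$.

For a horizon $T$, write $\langle Z\rangle=\frac1T\sum_{t=1}^T\mathbb E[Z(t)]$. The symbols $\approx,\lesssim,\gtrsim$ denote relations that hold up to an additive term tending to $0$ as $T\to\infty$, with the instance fixed. Setting $m=\sum_i h_i\langle\tilde x_i\rangle$, we have, for every policy,

$$
2J=\limsup_{T\to\infty}\,(2m+\sigma).\tag{1}
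$$

**Lemma 1.** *Let $\Phi$ be continuously differentiable on $[0,\infty)^n$, and let $x^{[i]}$ denote $x$ with its $i$-th coordinate set to $0$. Under every policy,*

$$
\sum_i r_i\langle\partial_i\Phi(\tilde x)\rangle-\sum_i p_i\big\langle I_i\,(\Phi(x)-\Phi(x^{[i]}))\big\rangle
=\frac{\mathbb E\,\Phi(x(T+1)-r)-\Phi(x(1)-r)}{T}.
$$

*Under Max-Weight, the right-hand side tends to $0$ if $\Phi$ has at most polynomial growth.*

*Proof.* We have $\Phi(x(t))-\Phi(x(t)-r)=\mathbb E_\theta\sum_i r_i\partial_i\Phi(\tilde x(t))$. Moreover, $x(t+1)-r$ equals $x(t)^{[i]}$ after a successful call to $i$, and equals $x(t)$ if no call succeeds. Taking expectations and summing over $t$ gives the identity.

For the second claim, we show that each moment of $y(t)$ is bounded uniformly in $t$. The value $y$ increases by at most $1$ per slot. Right after $n$ consecutive successful calls we have $y\le2n$. Indeed, either every client was called, or some client was called twice and $y\le n$ held at its second call.

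Any block of $n$ calls succeeds entirely with conditional probability at least $p_{\min}^n$, where $p_{\min}=\min_i p_i$. Considering the $k$ blocks preceding slot $t$, we obtain

$$
\Pr[y(t)>y(1)+(k+2)n]\le(1-p_{\min}^n)^k.
$$

If $t\le kn$, the event is impossible, so the bound holds for all $t$. ∎

Take $\Phi(x)=\varphi(x_i)$, where $\varphi(0)=0$ and $\varphi$ has polynomial growth. Under Max-Weight, Lemma 1 gives

$$
\langle I_i\varphi(y)\rangle\approx h_i\langle\varphi'(\tilde x_i)\rangle,
\qquad\text{and hence}\qquad
\langle\varphi(y)\rangle\approx\sum_i h_i\langle\varphi'(\tilde x_i)\rangle.\tag{2}
$$

In particular, $\langle y\rangle\approx1$ and $\langle y^2\rangle\approx2m$. These linear and quadratic cases are familiar in the AoI literature (cf. [12]).

Let $G_i=y-\tilde x_i$, and define the *gap* as $g=\sum_i h_i\langle G_i\rangle$. Then

$$
m\approx1-g.\tag{3}
$$

The gap can be arbitrarily small, as it is for a single client with a very poor channel. In that case the lower bound of [7] is loose, so we strengthen it.

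**Lemma 2.** $\displaystyle 2\,\mathrm{OPT}\ge1+\sigma+\frac45\sum_i q_ih_i^3$.

*Proof.* Fix a policy of finite cost and a client, whose index we omit. Put $\alpha=\sqrt{1+qh^2}$ and $\beta=\alpha-h\ge0$, and let

$$
\varphi(x)=2\alpha x-x^2+\big((x-\beta)^+\big)^2 .
$$

This function is increasing, has slope $2h$ on $[\beta,\infty)$, and satisfies $\varphi(\beta)=\alpha^2-h^2=1-hr$. Therefore

$$
I\varphi(x)\le I+2h\,(x-r/2-\beta)^+\le I+2h\,\mathbb E_\theta(\tilde x-\beta)^+,
$$

where the second step is Jensen's inequality. Since $\varphi'(\tilde x)=2\alpha-2\tilde x+2(\tilde x-\beta)^+$, we get

$$
h\langle\varphi'(\tilde x)\rangle-\langle I\varphi(x)\rangle\ge2h\alpha-2h\langle\tilde x\rangle-\langle I\rangle .
$$

The left-hand side tends to $0$ by Lemma 1. To see this, note that $A(T)\le A(1)+\big(2\sum_{t\le T}A(t)\big)^{1/2}$. Finite cost thus implies $\mathbb E A(T)=O(\sqrt T)$, while $\varphi$ grows linearly.

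Summing over the clients and using $\sum_i I_i\le1$ yields

$$
2m\gtrsim2\sum_i h_i\sqrt{1+q_ih_i^2}-1.
$$

The claim follows from (1) and from $\sqrt{1+v}\ge1+\frac25v$ for $v\in[0,1]$. ∎

From now on, all heights and averages refer to Max-Weight.

### 2.2 The analysis for arbitrary networks

A small gap would mean that almost all clients rise together. This cannot last, because they are reset one at a time. We measure the effect with a potential for each pair of clients, which is positive when the slower client is above the faster one.

**Theorem 3.** *Max-Weight is a $1.73$-approximation.*

*Proof.* Let $S=\sum_i h_i^2$. We will show that

$$
\frac32\,g\gtrsim\frac{1-S}{4}-0.0285.\tag{4}
$$

Let us first see why this suffices. By (1), (3) and (4), we have $2J\le1.705+S/3+\sigma$. Moreover, $S=\sigma+\sum_i q_ih_i^2$, and the AM–GM inequality gives $\frac h3\le\frac1{40}+\frac{10}9h^2$. Since $\sum_i q_ih_i\le1$, we obtain

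$$
2J\le1.73+\frac43\sigma+\frac{10}{9}\sum_i q_ih_i^3
\le1.73\Big(1+\sigma+\frac45\sum_i q_ih_i^3\Big),
$$

and Lemma 2 gives the theorem.

To prove (4), define

$$
\rho(d)=d-1+e^{-d},\qquad \eta(d)=1-e^{-d}\qquad(d\ge0),
$$

and let both functions vanish for $d<0$. They are nondecreasing, $\rho$ is convex and continuously differentiable, and $\rho'=\eta$.

Fix $i<j$ and apply Lemma 1 to $\Phi(x)=\rho(x_j-x_i)$. A successful call to $i$ changes $\Phi$ from $0$ to $\rho(x_j)$. A successful call to $j$ changes it from $\rho(y-x_i)$ to $0$. Hence

$$
p_i\langle I_i\rho(x_j)\rangle\approx(r_i-r_j)\langle\eta(\tilde x_j-\tilde x_i)\rangle+p_j\langle I_j\rho(y-x_i)\rangle .
$$

Multiplying by $h_j/p_i$ and writing $\kappa=r_j/r_i\in(0,1]$, we get

$$
h_j\langle I_i\rho(x_j)\rangle\approx(1-\kappa)h_ih_j\langle\eta(\tilde x_j-\tilde x_i)\rangle+\kappa h_i\langle I_j\rho(y-x_i)\rangle.\tag{5}
$$

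Put $D_k=\rho(y)-\rho(\tilde x_k)\ge0$. We have the pointwise bounds

$$
\rho(x_j)\ge\rho(y)-D_j,\qquad
\eta(\tilde x_j-\tilde x_i)\le\eta(G_i),\qquad
\rho(y-x_i)\le\rho(G_i)\le D_i .
$$

The last one holds because $\rho$ is superadditive on $[0,\infty)$. Also, $\langle I_i\rho(y)\rangle\approx h_i\langle\eta(\tilde x_i)\rangle$ by (2). Thus (5) implies

$$
h_ih_j\langle\eta(\tilde x_i)\rangle\lesssim h_ih_j\langle\eta(G_i)\rangle+h_j\langle I_iD_j\rangle+h_i\langle I_jD_i\rangle .
$$

Let $H_i=\sum_{j>i}h_j$. Summing over all pairs and using $\sum_i I_i=1$ gives

$$
\sum_i h_iH_i\langle\eta(\tilde x_i)\rangle\lesssim\sum_i h_iH_i\langle\eta(G_i)\rangle+\sum_i h_i\langle D_i\rangle.\tag{6}
$$

Since $\rho(d)+\eta(d)=d$ for $d\ge0$, and $H_i\le1$, we have

$$
D_i=G_i-\big(\eta(y)-\eta(\tilde x_i)\big)\le G_i-H_i\big(\eta(y)-\eta(\tilde x_i)\big).
$$

We substitute this into (6). As $\sum_i h_iH_i=(1-S)/2$, the result is

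$$
\frac{1-S}{2}\,\langle\eta(y)\rangle\lesssim g+\sum_i h_iH_i\langle\eta(G_i)\rangle.\tag{7}
$$

It remains to estimate the two sides of (7). On the left, (2) gives

$$
\langle\eta(y)\rangle\approx\sum_i h_i\langle e^{-\tilde x_i}\rangle\ge\langle e^{-y}\rangle=1-\langle\eta(y)\rangle,
$$

so $\langle\eta(y)\rangle\gtrsim\frac12$.

On the right, let $f(H)=\max_{u\ge0}\big(H\eta(u)-u/2\big)$. This function is nondecreasing. It equals $0$ for $H\le\frac12$, and $H-\frac12-\frac12\ln(2H)$ for $H\ge\frac12$. The intervals $[H_i,H_i+h_i]$ tile $[0,1]$, so

$$
\sum_i h_iH_i\langle\eta(G_i)\rangle
\le\frac g2+\sum_i h_if(H_i)
\le\frac g2+\int_0^1 f(H)\,dH
=\frac g2+\frac38-\frac{\ln2}{2}.
$$

Since $\frac38-\frac{\ln 2}2<0.0285$, inequality (4) follows. ∎

### 2.3 The analysis for reliable channels and for small shares

Let $\gamma(s)$ be the rate of the client called in slot $s$. The height of that client grows by at most $\gamma(s)$ per slot, so

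$$
y(s)\le y(k)+\gamma(s)(s-k)\qquad\text{for all }k<s.\tag{8}
$$

In other words, $y$ can rise quickly only if fast clients are being called. Once reset, these clients contribute to the gap. The next lemma makes the trade-off precise. Its proof uses minorants of bounded slope, as in F. Riesz's rising sun lemma.

**Lemma 4.** *Let $z,\gamma_1,\dots,\gamma_N>0$, let $u_0=0$, and let $u_1,\dots,u_N\in[0,z/2]$. Suppose that these numbers and $v_1,\dots,v_N$ satisfy, for all $0\le k<s\le N$,*

$$
u_s\le u_k+\gamma_s(s-k),\qquad v_s\le u_k+\gamma_s(s-1-k).
$$

*Then $\sum_{s=1}^N\min\{z,\gamma_s(N-s)\}\ge\sum_{s=1}^N v_s$.*

*Proof.* For $\lambda\ge0$, let

$$
U_\lambda(j)=\min_{0\le k\le j}\big(u_k+\lambda(j-k)\big),
$$

and let $L_\lambda(j)=j-k$ for the largest minimizer $k$. As a function of $\lambda$, $U_\lambda(j)$ is continuous and piecewise linear. It vanishes at $0$ and has derivative $L_\lambda(j)$ at all but finitely many points.

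Write $c_s(\lambda)=L_\lambda(s-1)$ and $d_s=N-s$. The hypotheses give

$$
v_s\le U_{\gamma_s}(s-1)=\int_0^{\gamma_s}c_s(\lambda)\,d\lambda,
\qquad
\lambda c_s(\lambda)\le U_\lambda(s-1)\le u_{s-1}\le\frac z2.\tag{9}
$$

We claim that

$$
\min\{z,\gamma_sd_s\}-v_s\ge\int_0^{\gamma_s}\mathbf 1[\lambda d_s\le z/2]\,\big(d_s-c_s(\lambda)\big)\,d\lambda.\tag{10}
$$

If $\gamma_sd_s\ge z$, the left-hand side is at least $z/2$ and the right-hand side is at most $z/2$. Otherwise, the left-hand side is at least $\int_0^{\gamma_s}(d_s-c_s(\lambda))\,d\lambda$. By (9), this integrand is positive wherever $\lambda d_s>z/2$, so (10) holds again.

Now fix $\lambda>0$, put $K=\lfloor z/(2\lambda)\rfloor$, and call an index $s$ *fast* if $\gamma_s>\lambda$. By (10), it suffices to prove

$$
\sum_{s\text{ fast},\ d_s\le K}(d_s-c_s)\ge0.\tag{11}
$$

Since $U_\lambda(j)=\min\{u_j,U_\lambda(j-1)+\lambda\}$, the value $L_\lambda(j)$ is either $0$ or $L_\lambda(j-1)+1$. If $j$ is not fast, the first hypothesis gives $u_j\le U_\lambda(j-1)+\lambda$, so $L_\lambda(j)=0$. Consequently, $c_s>0$ implies that $s-1$ is fast and that $c_s=c_{s-1}+1$.

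The fast indices therefore split into blocks of consecutive indices, on each of which $c_s$ takes the values $0,1,2,\dots$ in order. All these values are at most $K$ by (9). We check that each block contributes a nonnegative amount to (11).

- Suppose that $d_s\le K$ throughout a block of length $\ell$. The values $d_s$ are $\ell$ distinct nonnegative integers, so their sum is at least $0+1+\dots+(\ell-1)$. This is the sum of the values $c_s$.
- Otherwise, the indices of the block that appear in (11), say $\ell'$ of them, have $d_s=K,K-1,\dots,K-\ell'+1$. Their values $c_s$ are $\ell'$ distinct integers that are at most $K$, and so have no larger sum. ∎

**Theorem 5.** *Max-Weight is a $\big(\frac32+54\sqrt\delta\big)$-approximation, where $\delta=\max_i q_ih_i$.*

*Proof.* We will show that

$$
g\gtrsim\frac16\big\langle(y-\gamma)^2\big\rangle-36\sqrt\delta.\tag{12}
$$

This implies the theorem. By (2), we have $\langle y^2\rangle\approx2m$ and $\langle\gamma y\rangle=\sum_i r_i\langle I_iy\rangle\approx\sigma$. Hence (3) and (12) give

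$$
1-m\gtrsim\frac{m-\sigma}{3}-36\sqrt\delta.
$$

By (1), it follows that $2J\le\frac32(1+\sigma)+54\sqrt\delta$, while $2\,\mathrm{OPT}\ge1+\sigma$.

To prove (12), we decompose the gap by levels. For $z>0$, let

$$
B_z(t)=\sum_i h_i\Pr\nolimits_\theta[\tilde x_i(t)<z]
$$

be the total share below level $z$. Then

$$
g=\int_0^\infty\big\langle B_z\,\mathbf 1[y>z]\big\rangle\,dz.\tag{13}
$$

Fix $z$. A *run* is a maximal interval $[a,b]\subseteq[1,T]$ of slots in which $y>z$. A client that is reset during a run cannot be called again in that run until it has grown back above $z$. The same observation underlies the count of repeated cuts in [3]. Here we use it to identify distinct clients below $z$.

For $s<t$, put

$$
k_z(s,t)=\min\{z,\gamma(s)(t-s)\}-\min\{z,\gamma(s)(t-s-1)\}.
$$

Let $\xi_s=1/p_i$ if slot $s$ contains a successful call to client $i$, and let $\xi_s=0$ if the call fails. For every slot $t$ of a run $[a,b]$, we claim that

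$$
B_z(t)\ge\sum_{s=a}^{t-1}\xi_s\,k_z(s,t).\tag{14}
$$

Suppose that the term of slot $s$ is nonzero. Then some client $i$ was reset in slot $s$, and $r_i(t-s-1)<z$. This client is below $z$ in slots $s+1,\dots,t-1$, so it is not called in any of them. Hence $\tilde x_i(t)$ is uniform on $[r_i(t-s-1),\,r_i(t-s)]$, and $i$ contributes exactly $k_z(s,t)/p_i$ to $B_z(t)$. It also follows that different nonzero terms belong to different clients. This proves (14).

Next we replace each $\xi_s$ by its mean. For fixed $z$ and $t$, the sums

$$
M_j=\sum_{s=1}^j(\xi_s-1)k_z(s,t),\qquad 0\le j<t,
$$

form a martingale, because $k_z(s,t)$ is determined before the outcome of slot $s$. If $i$ is called in slot $s$, then $k_z(s,t)\le r_i$. The corresponding increment thus has conditional variance

$$
\frac{q_i}{p_i}\,k_z(s,t)^2\le\delta\,k_z(s,t).
$$

Put $Z_z(t)=2\max_{j<t}|M_j|$. Doob's $L^2$ inequality gives $\mathbb E[Z_z(t)^2]\le16\delta\,\mathbb E\sum_{s<t}k_z(s,t)$. Since $\sum_{t>s}k_z(s,t)\le z$, we obtain

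$$
\langle Z_z^2\rangle\le16\delta z.\tag{15}
$$

Whatever the value of $a$, replacing every $\xi_s$ by $1$ changes the sum in (14) by at most $Z_z(t)$. Summing over a run therefore yields

$$
\sum_{t=a}^b\big(B_z(t)+Z_z(t)\big)\ge\sum_{s=a}^b\min\{z,\gamma(s)(b-s)\}.\tag{16}
$$

Let $\chi_z(v)=\min\{(v-z)^+,z/2\}$. If $a>1$, we apply Lemma 4 to the slots $a-1,\dots,b$, renumbered from $0$, with

$$
u_s=\chi_z(y(s)),\qquad v_s=\chi_z(y(s)-\gamma(s)).
$$

Here $u_0=0$ because $y(a-1)\le z$. The other hypotheses follow from (8), since $\chi_z$ is nondecreasing and $1$-Lipschitz. Thus the right-hand side of (16) is at least $\sum_{s=a}^b\chi_z(y(s)-\gamma(s))$.

If $a=1$, the same bound holds up to an additive loss of $z(1+z/r_n)$, because every term with $b-s\ge z/r_n$ equals $z$. This case occurs only for $z<y(1)$, so its total contribution to (13) is $O(1/T)$.

Outside the runs we have $\chi_z(y-\gamma)=0$. Moreover, $\int_0^\infty\chi_z(v)\,dz=v^2/6$ for $v\ge0$. Summing (16) over the runs and integrating over $z$, we get

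$$
g\gtrsim\frac16\big\langle(y-\gamma)^2\big\rangle-\int_0^\infty\big\langle Z_z\,\mathbf 1[y>z]\big\rangle\,dz .
$$

Finally, (2) implies $\langle y^k\rangle\lesssim k\langle y^{k-1}\rangle$ for every integer $k\ge1$. Hence $\langle y^4\rangle\le25$ for large $T$. By (15) and the Cauchy–Schwarz and Markov inequalities, the last integral is at most

$$
4\sqrt\delta\int_0^\infty\sqrt{z\min\{1,25z^{-4}\}}\;dz
=\frac{32}{3}\,5^{3/4}\sqrt\delta\le36\sqrt\delta .
$$

This proves (12). ∎

**Corollary 6.** *If every $p_i$ equals $1$, Max-Weight is a $3/2$-approximation. For arbitrary success probabilities, its ratio is at most $3/2+O(\sqrt{\max_i h_i})$.*

## 3 Networks on which Max-Weight is not optimal

This section shows that small shares alone do not make Max-Weight asymptotically optimal. The policy can be trapped in a round robin that ignores the weights.

Let $n=k^2$ and let every $p_j$ equal $1$. Choose $h_j$ proportional to $(1+1/n)^j$, so that $w_j=h_j^2$ and all shares are $O(1/n)$. In this section the clients are thus numbered by increasing rate. The initial ages are $A_j(1)=n+1-j$.

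**Lemma 7.** *As $k\to\infty$, the cost of Max-Weight on these instances tends to $\frac{e+1}{4(e-1)}$.*

*Proof.* We show by induction that the clients are called in the cyclic order $1,\dots,n$. When it is the turn of client $j$, its age is $n$. Every client $i<j$ has a smaller rate and a smaller age. Client $j+\ell$ has age $n-\ell$, so the ratio of its height to that of $j$ is

$$
(1+1/n)^\ell(1-\ell/n)\le e^{\ell/n}(1-\ell/n)<1 .
$$

Thus $j$ is the unique highest client.

Every client has average age $(n+1)/2$. The cost is therefore

$$
\frac{n+1}{2}\sum_j h_j^2\ \longrightarrow\
\frac{\int_0^1e^{2u}\,du}{2\big(\int_0^1e^u\,du\big)^2}=\frac{e+1}{4(e-1)}.\qquad∎
$$

**Lemma 8.** *On these instances, $\mathrm{OPT}\le e^{1/k}\,\frac{k+1}{2k}$.*

*Proof.* Split the clients into $k$ groups of $k$ consecutive clients. In each slot, independently choose a group with probability equal to its total share, and call the next client of that group in cyclic order.

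Consider a client $j$ in a group of total share $H$. The time $X$ between two consecutive calls to $j$ is a sum of $k$ independent geometric variables. It has mean $k/H$ and variance $k(1-H)/H^2$. By the renewal-reward theorem, the average age of $j$ is

$$
\frac{\mathbb E[X(X+1)]}{2\,\mathbb E X}=\frac{k+1}{2H}.
$$

Shares within a group differ by a factor of at most $e^{1/k}$, so $h_j\le e^{1/k}H/k$. Client $j$ thus costs at most $h_j\,e^{1/k}\frac{k+1}{2k}$, and summing over $j$ proves the claim. ∎

Lemmas 7 and 8, together with $\mathrm{OPT}\ge\frac12$, give our last result.

**Theorem 9.** *There is a sequence of instances with reliable channels, prescribed initial ages, and largest share tending to zero, on which the approximation ratio of Max-Weight tends to $\frac{e+1}{2(e-1)}>1.08$.*
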